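\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Zp}{\mathbb Z_{p^\infty}}
\newcommand{\sO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf The Lee distance of modular and $p$-adic cyclic codes}\\[1.5em]
{\bf ABSTRACT}
\end{center}

We determine how the minimal Lee distance $d_a$ of the lift of a cyclic code to the integers modulo $p^a$ behaves as $a\to\infty$, solving a problem of Calderbank and Sloane. For large $a$ it equals $p^{\theta a}$ times an almost periodic function of $a$ that is bounded away from zero, where $\theta$ is an explicit rational number. For a narrow-sense BCH code, $d_a$ is eventually the least divisor of the length that is not smaller than the designed distance. The sequence $d_a$ converges $p$-adically only when it is eventually constant. We also show that $p$-adic cyclic codes and their self-dual extensions are asymptotically bad, whereas there are self-dual $p$-adic codes whose projections, from some point on, all come within a factor $2+o(1)$ of the sphere-packing bound.

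\section{Introduction}

We take up three questions left open by Calderbank and Sloane \cite{CS}. A cyclic code over $GF(p)$, of length $n$ prime to $p$, lifts to a code over $\ZZ_{p^a}$ for every $a$, and in the limit to a $p$-adic code. How does the minimal Lee distance $d_a$ of the lift depend on $a$, in particular for BCH codes? For the extended Hamming code the distances are $4,6,8,12,14,18,\ldots$; is it true, as suspected in \cite{CS}, that this sequence has no 2-adic limit? And what should the minimal Lee distance of the $p$-adic code itself mean?

The first question is answered by Theorem~\ref{law} of Section~3 and its applications in Section~4. For each divisor $m$ of $n$, let $\theta_m$ be the proportion of the primitive $m$-th roots of unity that are zeros of the code, and let $\theta=\min\theta_m$. Then for all large $a$
\[
d_a=p^{\theta a}\,\Phi(g^a),
\]
where $g$ is an element of a compact abelian Lie group and $\Phi$ is a positive continuous function on that group. The same law holds for the extended Hamming, Golay and quadratic residue codes, with $\theta=1/2$. Narrow-sense BCH codes have $\theta=0$, and Theorem~\ref{bch} gives the value at which their distances stop.

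Theorem~\ref{padic} confirms the suspicion in the second question, for every one of these codes with $\theta>0$.

For the third question we propose the quantity
\[
\Delta(C)=\liminf_{a\to\infty}\; d_a\,p^{-a(1-k/n)}
\]
for a $p$-adic code $C$ of length $n$ and rank $k$. The sphere-packing bound gives $\Delta\le(1+o(1))n/\ee$, so a family of fixed rate deserves to be called good if $\Delta$ grows linearly with $n$. It turns out that every nontrivial cyclic code has $\Delta=0$, and that every self-dual extended cyclic code has $\Delta=\sqrt2$ if $p=2$ and $\Delta=1$ if $p$ is odd, whatever its length. Nevertheless good $p$-adic codes exist. In Section~5 we obtain $\Delta\ge(1-o(1))n/(2\ee)$ at every rate, and also for self-dual codes. These statements concern the limit $a\to\infty$. They do not decide the classical question of whether there are good cyclic codes over a fixed finite field.

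Earlier work on the weights of lifted codes has mostly dealt with a fixed modulus. See \cite{BSC} for a square root bound over $\ZZ_4$, \cite{CLP} for divisibility theorems, and \cite{RS} for BCH codes in the Lee metric over prime fields. It is noted in \cite{Guo} that the all-ones word limits the distance obtainable from the unextended Hamming and Golay lifts. Closest to our approach are the studies of the lattices of lifted quadratic residue codes by Chapman and Sol\'e \cite{ChS} and by Chapman \cite{Ch}, who uses ideals in an imaginary quadratic field.

Several of our tools come from number theory. The lattices of Section~2 are $p$-adic approximation lattices, whose periodicity in dimension two was studied by de Weger \cite{dW}. The compact group of Section~3 is a variant of the Arakelov class group \cite{Sch}. For general codes with algebraic entries the subspace theorem \cite{FW,BdS} gives growth exponents, but with an error factor $p^{o(a)}$. The condition $\Delta>0$ is a $p$-adic form of bad approximability, for which see \cite{Ab,KTV}; the point of Section~5 is the size of the constant.

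\section{Codes and lattices}

As in \cite{CS}, $\ZZ_{p^a}$ denotes the integers modulo $p^a$ and $\Zp$ the $p$-adic integers. Put $L=\Zp^n$. In this paper a {\em $p$-adic code} of length $n$ and rank $k\ge1$ is a direct summand $C$ of $L$ of rank $k$. These are the codes of type $1^k$ in \cite{CS}, and they include all lifts of cyclic codes. We write $r=n-k$, and $d_a$ for the minimal Lee distance of the projection of $C$ onto $\ZZ_{p^a}^n$.

For $v\in\RR^n$ let $\|v\|=\sum|v_i|$. For a lattice $\Gamma$ let $\min\Gamma$ be the least value of $\|v\|$ on its nonzero vectors. The unit ball has volume $2^n/n!$. The lattices
\[
\La_a=\ZZ^n\cap(C+p^aL),\qquad a\ge0,
\]
have index $p^{ar}$ in $\ZZ^n$. The Lee weight of a word is the least norm of an integer vector representing it, so
\[
d_a=\min\{\|v\|:\ v\in\La_a,\ v\notin p^a\ZZ^n\}.
\]
Thus $d_a\ge\min\La_a$, with equality whenever $\min\La_a<p^a$. Since $C$ is a direct summand,
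\begin{equation}\label{divide}
v\in\ZZ^n,\quad p^jv\in\La_a,\quad j\le a\qquad\Longrightarrow\qquad v\in\La_{a-j}.
\end{equation}
It follows that $d_1\le d_2\le\cdots$. Indeed, if $a\ge 2$ and $v$ attains $d_a$, then either $v$ or $v/p$ lies in $\La_{a-1}\setminus p^{a-1}\ZZ^n$.

Minkowski's theorem gives $\min\La_a\le(n!)^{1/n}p^{ar/n}$, and this is less than $p^a$ for large $a$. Hence we have the sphere-packing bound
\begin{equation}\label{mink}
\Delta(C)\le(n!)^{1/n}=(1+o(1))\,n/\ee .
\end{equation}

\section{Toral codes}

We call $C$ {\em toral} if there is a subalgebra $A$ of $M_n(\QQ)$, containing the identity and of dimension $n$, which is a product $K_1\times\cdots\times K_s$ of number fields and leaves the space $\QQ_pC$ invariant. Cyclic codes are toral, with $A=\QQ[X]/(X^n-1)$.

Since $\QQ^n$ is a faithful $A$-module of dimension $n$, it is isomorphic to $A$. So $\QQ^n=V_1\oplus\cdots\oplus V_s$, where $V_i$ is one-dimensional over $K_i$. Moreover $\QQ_pC=f\QQ_p^n$ for an idempotent $f$ of the product of local fields $A\otimes\QQ_p$. Put $f'=1-f$ and
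\[
\theta_i=\frac{\dim f'(V_i\otimes\QQ_p)}{\dim V_i},\qquad
\theta=\min_i\theta_i,\qquad W=\bigoplus_{\theta_i=\theta}V_i .
\]
The average of the $\theta_i$ with weights $\dim V_i$ is $r/n$. Hence $\theta\le r/n<1$.

Let $\sO$ be the maximal order of $A$. Fix a positive integer $N$ such that $N\sO\ZZ^n\subseteq\ZZ^n$, and let $p^c$ be the exact power of $p$ dividing $N$. Let $U$ be the group of units of $\sO$ congruent to 1 modulo $N$. Its elements preserve $\ZZ^n$ and $\QQ_pC$, hence $C$ and every $\La_a$.

The first step is to see that raising the modulus amounts to multiplying by an algebraic number.

\begin{lem}\label{mult}
There are $h\ge1$ and $\alpha\in A$ such that $\alpha\La_a=\La_{a+h}$ for all $a\ge c$. The component of $\alpha$ in $K_i$ has norm $\pm p^{h\theta_i\dim V_i}$, and $\alpha$ is a unit in each local field of $A\otimes\QQ_p$ in which $f=1$.
\end{lem}

\begin{proof}
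The idempotent $f$ lies in $\sO\otimes\Zp$. So for $a\ge c$ we have $p^afL\subseteq L\cap\QQ_pC=C$, and therefore
\begin{equation}\label{split}
C+p^aL=C\oplus p^af'L .
\end{equation}
Let $\pi$ be the finite id\`ele of $A$ that equals $f+pf'$ at $p$ and 1 at every other prime. Ray class groups are finite, so some power has the form $\pi^h=\alpha u$, where $\alpha\in A^\times$ and $u$ is a unit congruent to 1 modulo $N$ at every prime.

The id\`ele $u$ preserves every completion of every $\La_a$. At primes other than $p$ the completion of $\La_a$ does not depend on $a$. At $p$ it is (\ref{split}), which $\pi^h$ carries to $C\oplus p^{a+h}f'L$. Thus $\alpha\La_a$ and $\La_{a+h}$ have the same completions, and so are equal. The other assertions follow from $\alpha=\pi^hu^{-1}$, since $f+pf'$ has determinant $p^{\theta_i\dim V_i}$ on $V_i\otimes\QQ_p$.
\end{proof}

Write $\mu_a=\min(\La_a\cap W)$.

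\begin{theo}\label{law}
Let $C$ be a toral code. There are a compact abelian Lie group $G$, an element $g$ generating a dense subgroup of $G$, and a continuous function $\Phi:G\to(0,\infty)$ such that
\[
\mu_a=p^{\theta a}\Phi(g^a)\qquad\mbox{for all }a\ge c .
\]
Furthermore $d_a=\mu_a$ for all sufficiently large $a$.
\end{theo}

\begin{proof}
Let $A^1$ be the group of elements of $A\otimes\RR$ whose component in each $K_i\otimes\RR$ has norm $\pm1$. By Dirichlet's unit theorem $T=A^1/U$ is compact. By Lemma~\ref{mult} we can write $\alpha=D\beta$, where $\beta\in A^1$ and $D$ acts on $V_i\otimes\RR$ as the scalar $p^{h\theta_i}$. Then
\begin{equation}\label{orbit}
\La_{j+hb}=D^b\beta^b\La_j\qquad(c\le j<c+h,\ b\ge0).
\end{equation}

Let $G_0$ be the quotient of $T\times\ZZ$ by the subgroup generated by $(\beta^{-1},h)$. It is a compact abelian Lie group, and each element has a unique representative $(x,j)$ with $c\le j<c+h$. Define
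\[
\Phi(x,j)=p^{-\theta j}\min\bigl(x(\La_j\cap W)\bigr).
\]
This is well defined because $U$ preserves $\La_j\cap W$, and it is positive and continuous. Let $g$ be the class of $(1,1)$, so that $g^{j+hb}=(\beta^b,j)$, and let $G$ be the closure of the group generated by $g$. Since $D$ acts on $W$ as $p^{h\theta}$, the formula for $\mu_a$ follows from (\ref{orbit}).

In (\ref{orbit}) we may replace $\beta^b$ by an element $x\in\beta^bU$ lying in a fixed compact subset of $A^1$. Suppose $v\in\La_j$ is not in $W$. Then it has a nonzero component $v_i\in V_i$ with $\theta_i>\theta$. The projection of $\La_j$ on $V_i$ is a lattice, so $\|xv_i\|$ is bounded away from zero. Hence $\|D^bxv\|$ is at least a positive constant times $p^{hb\theta_i}$. On the other hand $\mu_a=O(p^{\theta a})$. So for large $a$ we have $\min\La_a=\mu_a<p^a$, and then $d_a=\mu_a$.
\end{proof}

Every tail of the sequence $g^a$ is dense and equidistributed in $G$, and $G$ has finitely many components. This gives the following.

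\begin{coro}
The numbers $d_ap^{-\theta a}$ have a limiting distribution. Their set of limit points is a finite union of compact intervals in $(0,\infty)$, possibly reduced to points, and it equals the closure of $\{\mu_ap^{-\theta a}:a\ge c\}$.
\end{coro}

In particular the values taken at the very first levels recur for ever, to any desired accuracy. We turn next to the $p$-adic behavior.

\begin{theo}\label{padic}
For a toral code, $d_a$ is eventually constant if $\theta=0$, and does not converge $p$-adically if $\theta>0$.
\end{theo}

\begin{proof}
If $\theta=0$ the sequence is bounded and nondecreasing. Suppose that $\theta>0$ and that $d_a$, and hence $\mu_a$, converges $p$-adically. From now on we restrict all operators to $W$, that is, we discard the factors $K_i$ with $\theta_i>\theta$. Put $\Gamma=\La_c\cap W$ and $\Omega=\bigcup_{b\ge1}\alpha^bU$. If $y\in\alpha^bU$ then
\[
\min(y\Gamma)=\mu_{c+hb},
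\]
and we write $\tilde y=p^{-\theta hb}y$. The map $y\mapsto\tilde y$ is multiplicative.

Choose $\omega\in\Omega$ so that the algebra $B=\QQ[\omega]$ has the least possible dimension. Then every element of $\Omega\cap B$ generates $B$. The algebra $B$ is a product of fields, each of which embeds in some $K_i$, so $\tilde\omega$ lies in the group $B^1$ defined in the same way as $A^1$. Also $U\cap B$ has finite index in the unit group of the maximal order of $B$, so $B^1/(U\cap B)$ is compact. We can therefore choose elements $\omega_b\in\omega^b(U\cap B)$, $b\ge1$, such that all the $\tilde\omega_b$ lie in one compact set $E\subset B^1$.

Let $F$ be a compact neighborhood of 1 in $B^1$. When $\tilde y\in EF$, a shortest vector of $y\Gamma$ has the form $yv$ with $v$ in a fixed finite subset of $\Gamma$. Its norm is $\varepsilon\cdot yv$ for some sign vector $\varepsilon$. So there is a finite set $\mathcal L$ of linear maps $B\to\QQ$ with the following property: if $y\in\Omega\cap B$ and $\tilde y\in EF$, then $\min(y\Gamma)=\ell(y)$ for some $\ell\in\mathcal L$.

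By van der Waerden's theorem there is an $M$ such that every coloring of $\{0,\ldots,M\}$ by $\mathcal L$ contains a monochromatic progression of $n+1$ terms. In a compact group some positive power of any element is as near the identity as we please. So there is $\eta\in\Omega\cap B$ with $\tilde\eta^{\,i}\in F$ for $0\le i\le M$. For each $b$, color $i$ by a map $\ell$ such that $\min(\omega_b\eta^i\Gamma)=\ell(\omega_b\eta^i)$. One color $\ell$ and one progression $i_0,i_0+u,\ldots,i_0+nu$, with $u\ge1$, then serve for infinitely many $b$. We let $b\to\infty$ through these values.

Put $y_b=\omega_b\eta^{i_0}$ and $\tau=\eta^u$. The numbers $\ell(y_b\tau^i)$, $0\le i\le n$, are terms $\mu_a$ with $a\to\infty$. Taking differences,
\[
\ell\bigl(y_b(\tau-1)\tau^i\bigr)\to0\quad\mbox{in }\QQ_p\qquad(0\le i<n).
\]
The powers $\tau^i$ with $i<n$ span $B$. Since $\theta>0$, no component of $\tau$ has norm 1, and so $\tau-1$ is invertible in $B$. Thus $\ell(y_bx)\to0$ for every $x\in B$.

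Write $\ell(x)=\mathrm{Tr}_{B/\QQ}(\gamma x)$. Here $\gamma\ne0$, because $\ell(y_b)>0$. The trace form is nondegenerate, so $\gamma y_b\to0$ in $B\otimes\QQ_p$. Take a factor $K_i$ in which $\gamma\neq0$. Since $\theta_i=\theta<1$, one of its completions above $p$ has $f=1$. By Lemma~\ref{mult} every $y_b$ is a unit in that completion, which is a contradiction.
\end{proof}

\section{Lifts of classical codes}

In this section $p$ does not divide $n$. The $p$-adic lift $C$ of a nonzero cyclic code consists of the polynomials in $\Zp[X]/(X^n-1)$ that vanish at certain $n$-th roots of unity, its {\em zeros}. The fields $K_i$ are the cyclotomic fields of order $m$, $m\mid n$, and the corresponding $\theta_m$ is the proportion of primitive $m$-th roots of unity that are zeros. Appending a zero-sum check symbol gives another toral code with the same $\theta$: one adjoins to $A$ a factor $\QQ$, for which $\theta_i=1$.

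Let $d_\infty=\min(C\cap\ZZ^n)$, with $d_\infty=\infty$ if $C$ has no nonzero integer word, and let $\theta^+$ be the least positive $\theta_m$.

\begin{theo}\label{cyc}
Let $C$ be a $p$-adic cyclic code with $0<k<n$. Then $d_a$ has exact order $p^{\theta a}$, where $\theta=\min_{m\mid n}\theta_m$, and $\Delta(C)=0$. For every $a\ge1$,
\begin{equation}\label{norm}
\min\{d_\infty,\ p^{\theta^+a}\}\le d_a\le d_\infty .
\end{equation}
\end{theo}

\begin{proof}
The order of growth is given by Theorem~\ref{law}. The $\theta_m$ have weighted average $r/n\in(0,1)$, while $\theta_1$ is 0 or 1. So $\theta<r/n$ and $\Delta(C)=0$.

A shortest integer word of $C$ is not divisible by $p$, so $d_a\le d_\infty$. If $v\in\La_a$ is not in $C$, then $v(\xi)\ne0$ for some zero $\xi$, of order $m$ say. The product of $v(\zeta)$ over the $\varphi(m)$ primitive $m$-th roots of unity is then a nonzero integer. It is divisible by $p^{a\theta_m\varphi(m)}$, and its absolute value is at most $\|v\|^{\varphi(m)}$. Hence $\|v\|\ge p^{\theta_ma}\ge p^{\theta^+a}$.
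\end{proof}

\begin{exam}{\bf BCH codes.}
Let $\xi$ be a primitive $n$-th root of unity and $2\le\delta\le n$. The narrow-sense BCH code of designed distance $\delta$ has as zeros $\xi,\ldots,\xi^{\delta-1}$ and their conjugates over $\QQ_p$.
\end{exam}

\begin{theo}\label{bch}
Let $\delta^*$ be the least divisor of $n$ with $\delta^*\ge\delta$. The lifts of the narrow-sense BCH code satisfy $d_a\le\delta^*$ for all $a$, with equality once $p^{\theta^+a}\ge\delta^*$, and in particular for $a\ge n\log_p\delta^*$.
\end{theo}

\begin{proof}
Since $\theta^+\ge1/n$, by (\ref{norm}) it is enough to show that $d_\infty=\delta^*$. The polynomial $\sum_{0\le i<\delta^*}X^{in/\delta^*}$ vanishes at $\xi^j$ unless $\delta^*\mid j$. So it lies in $C$, and $d_\infty\le\delta^*$.

Conversely let $v$ be a nonzero integer word of $C$, and let $1\le j<\delta^*$. Then $u=\gcd(j,n)$ is a divisor of $n$ smaller than $\delta^*$, so $u<\delta$ and $v(\xi^u)=0$. But $\xi^j$ and $\xi^u$ are conjugate over $\QQ$, so $v(\xi^j)=0$. By the BCH bound $v$ has at least $\delta^*$ nonzero coordinates.
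\end{proof}

For instance, the lifts of the binary BCH codes of length 63 and designed distances $3,5,7,9,11$ have final Lee distances $3,7,7,9,21$.

\begin{exam}{\bf Codes of prime length.}
Let $n$ be prime. If $1$ is not a zero, then $\theta=0$ and the all-ones word bounds $d_a$. If 1 is one of $r$ zeros, $1<r<n$, then $\theta=(r-1)/(n-1)$ and the distances grow exponentially. This is the case for the zero-sum subcodes of nontrivial BCH codes. The next result shows that the factor $\Phi$ then has the same minimum for all codes, however good they are modulo $p$.
\end{exam}

\begin{theo}\label{prime}
For a cyclic code of prime length $n$ with $r$ zeros, $1<r<n$, one of which is $1$,
\[
\liminf_{a\to\infty}d_ap^{-\theta a}=2,\qquad
\limsup_{a\to\infty}d_ap^{-\theta a}\ge(2/p)^\theta d_1^{\,1-\theta}.
\]
\end{theo}

\begin{proof}
By Fourier inversion $n\sO\subseteq\ZZ[X]/(X^n-1)$. So we may take $N=n$ and $c=0$. The space $W$ consists of the vectors with sum zero. By the Corollary, the two limits are the infimum and supremum of $\mu_ap^{-\theta a}$ over $a\ge0$. Clearly $\mu_0=2$.

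To see that $\mu_a\ge2p^{\theta a}$, identify $\ZZ^n\cap W$ with $\ZZ^{n-1}$ by dropping the last coordinate. The sublattice $\La_a\cap W$ has index $p^{a(r-1)}$. If $v$ is a nonzero vector in it, then $v,Xv,\ldots,X^{n-2}v$ are independent, so their determinant has absolute value at least $p^{a(r-1)}$. Each of these vectors is $\|v\|/2$ times a convex combination of differences $e_i-e_j$ of coordinate vectors, and any $n-1$ such differences have determinant $0$ or $\pm1$. By multilinearity $(\|v\|/2)^{n-1}\ge p^{a(r-1)}$, as required. (This is a case of Schinzel's determinant inequality \cite{Sz}.)

Finally, a nonzero vector of $\La_a\cap W$ has norm at least $2p^a$ if it lies in $p^a\ZZ^n$, and at least $d_a\ge d_1$ otherwise. Since $d_1\ge2$, the least $a\ge0$ with $2p^a\ge d_1$ satisfies $p^a<pd_1/2$. For this $a$ we have $\mu_a\ge d_1$, which gives the second assertion.
\end{proof}

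\begin{exam}{\bf Self-dual extended cyclic codes.}
Let $C'$ be a $p$-adic cyclic code of length $n$ containing the all-ones word $\one$, and let $\gamma\in\Zp$ satisfy $n\gamma^2=-1$. Suppose that
\[
C=\Bigl\{\bigl(v,\ \gamma\textstyle\sum v_i\bigr):v\in C'\Bigr\}
\]
is self-dual. The 2-adic Hamming code, the two Golay codes and the extended quadratic residue codes of \cite{CS} all have this form.
\end{exam}

\begin{theo}\label{sd}
Such a code $C$ is toral, with $\theta=1/2$. Hence $d_a$ has exact order $p^{a/2}$ and does not converge $p$-adically. Moreover $\Delta(C)=\sqrt2$ if $p=2$, and $\Delta(C)=1$ if $p$ is odd.
\end{theo}

\begin{proof}
Decompose $\QQ^{n+1}$ into the cyclotomic components of $\QQ^n$ with $m>1$ and the plane spanned by $\one$ and the new coordinate vector $e_\infty$. On this plane define $S\one=ne_\infty$ and $Se_\infty=-\one$. Then $S^2=-n$, and the codeword $\one+n\gamma e_\infty$ is an eigenvector of $S$. So $C$ is toral, $A$ being the product of $\QQ[S]$ and the cyclotomic fields. The components are mutually orthogonal and nondegenerate, so self-duality forces every $\theta_i$ to be $1/2$. Thus $W=\QQ^{n+1}$.

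We may take $N=2n^2$. A factor $n$ suffices for the cyclotomic components, as in the previous proof. For the plane, a factor $n$ makes the projection integral, and a factor $2n$ takes the maximal order of $\QQ[S]$ into $\ZZ[S]$. So $c=1$ if $p=2$, and $c=0$ otherwise. By the Corollary,
\[
\Delta(C)=\inf_{a\ge c}p^{-a/2}\min\La_a .
\]
The vector $p^ce_\infty\in\La_c$ shows that this is at most $p^{c/2}$. Conversely, write a nonzero $v\in\La_a$, $a\ge c$, as $u+p^aw$ with $u\in C$ and $w\in L$. Then $v\cdot v=2p^au\cdot w+p^{2a}w\cdot w$ is divisible by $p^{a+c}$. Hence $\|v\|\ge\sqrt{v\cdot v}\ge p^{(a+c)/2}$.
\end{proof}

\begin{exam}{\bf The 2-adic Hamming code.}
Here $p=2$ and $n=7$, and the multiplier of Lemma~\ref{mult} can be written down. Let $J\in A$ have components $\pm\sum_i\left(\frac i7\right)X^i$ and $\pm S$. This is an integer matrix with $J^2=-7$. Choose the signs so that $\alpha=(1+J)/2$ acts on $C$ as the odd 2-adic root of $x^2-x+2$, and on the complementary eigenspace as the even root. By (\ref{split}), and since $\alpha(1-\alpha)=2$, we have $\alpha\La_a=\La_{a+1}$ for $a\ge1$. Applying $\alpha^{a-1}$ to $2e_\infty$ gives, for $a\ge2$,
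\[
2^{(a+1)/2}\le d_a\le|x|+7|y|,\qquad\mbox{where }\ \Bigl(\frac{1+\sqrt{-7}}2\Bigr)^{a-1}=\frac{x+y\sqrt{-7}}2
\]
and $x,y$ are odd. The upper bound agrees with the values $d_4=12$ and $d_6=18$ found in \cite{CS}. The identity $181^2+7=2^{15}$ gives $182\le d_{14}\le188$. So the ratio $d_a/2^{a/2}$, which lies between $2.25$ and $3$ for $a\le6$, is below $1.47$ at $a=14$.
\end{exam}

\section{Good $p$-adic codes}

We end by showing that (\ref{mink}) is sharp to within a factor $2+o(1)$. A random code is likely to be good at any one level $a$, but the usual bounds on the chance of failure cannot be summed over all levels. We therefore choose the $p$-adic digits in blocks, arranging each time that the next block is still likely to succeed.

\begin{theo}\label{good}
Fix $p$ and let $n\to\infty$.

{\rm(i)} For each fixed $R\in(0,1)$ there are $p$-adic codes of length $n$ and rank $k=\lfloor Rn\rfloor$ with $\Delta\ge(1-o(1))\,n/(2\ee)$.

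{\rm(ii)} For $8\mid n$ there are self-dual $p$-adic codes of length $n$ such that
\[
d_a\ge\min\La_a\ge(1-o(1))\,\frac{n}{2\ee}\,p^{a/2}
\]
uniformly for all $a\ge a_0$, where $a_0=O(\log n)$.
\end{theo}

\begin{proof}
{\em The random code.} In both cases $C$ will be spanned by the vectors $x_i+\sum_jM_{ij}z_j$, $1\le i\le k$, where $x_1,\ldots,x_k,z_1,\ldots,z_r$ is a basis of a submodule $L'\subseteq L$. In case (i) we take the standard basis of $L'=L$, put $t=0$, and let $M$ be uniformly distributed on the $k\times r$ matrices over $p\Zp$.

In case (ii) we start from any self-dual code $C_0$. For $p=2$ we may take a direct sum of 2-adic Hamming codes. For odd $p$ we may take a direct sum of codes spanned by $(1,0,u,w)$ and $(0,1,-w,u)$, where $u^2+w^2=-1$. Let $x_1,\ldots,x_k$ be a basis of $C_0$, choose $y_j\in L$ with $x_i\cdot y_j=\delta_{ij}$, and put
\[
z_i=2y_i-\sum_j(y_i\cdot y_j)x_j .
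\]
Then $z_i\cdot z_j=0$ and $x_i\cdot z_j=2\delta_{ij}$. The $x_i$ and $y_j$ form a basis of $L$, so $L'=C_0+2L$. Let $M$ be uniformly distributed on the alternating matrices over $p\Zp$. Then $C$ is self-orthogonal and congruent to $C_0$ modulo $p$, so it is self-dual. Put $t=1$ if $p=2$, and $t=0$ otherwise.

In either case $L'=C+p^tL$. So the lattice
\[
\Gamma_a=\ZZ^n\cap(C+p^aL')
\]
equals $\La_{a+t}$. It depends only on $M\bmod p^a$, and has covolume $s_a^n$, where $s_a=p^{(a+t)r/n}$.

{\em Parameters.} Put $Q=n\cdot n!$ in case (i) and $Q=n^2$ in case (ii). Let $H$ be the least integer with $p^{Hr/n}\ge nQ$, and let $b_0=\lceil Hn/k\rceil+1$. Put $P=1$ in case (i) and $P=p^{3H}$ in case (ii). Define $\eta$ and $\kappa$ by
\[
\eta=\frac1{5b_0}=\ee P\,\frac{(2\kappa)^n}{n!}.
\]
Both $b_0$ and $P$ are bounded by powers of $n$, so $\kappa=(1+o(1))\,n/(2\ee)$. We may assume $\kappa\ge1$.

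Let $N_a$ be the number of $v\in\Gamma_a\setminus pL'$ with $\|v\|\le\kappa s_a$. If $N_a=0$ for $H<a\le b$, then
\begin{equation}\label{clean}
\min\Gamma_b\ge\min\{\kappa s_b,\ p^{b-H}\}.
\end{equation}
To see this, write a nonzero vector of $\Gamma_b$ as $p^jv$ with $v\in L'\setminus pL'$; then $v\in\ZZ^n$. If $j\ge b-H$ its norm is at least $p^{b-H}$. Otherwise $v\in\Gamma_{b-j}$, as in (\ref{divide}), and the norm exceeds $p^j\kappa s_{b-j}\ge\kappa s_b$.

The right side of (\ref{clean}) equals $\kappa s_b$ for all large $b$, and in case (ii) for all $b$ beyond $O(\log n)$. So it is enough to find $M$ such that $N_a=0$ for every $a>H$.

{\em An estimate.} Call a level $b\ge1$ {\em round} if $\Gamma_b$ has covering radius at most $Qs_b$ for the norm $\|\cdot\|$. We claim that if $b$ is round and $a\ge b+H$, with also $a\le b+3H$ in case (ii), then
\begin{equation}\label{mean}
\mathbb E\,[N_a\mid M\bmod p^b]\le\eta .
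\end{equation}
Indeed $\Gamma_b$ has a fundamental domain inside the ball of radius $Qs_b\le\kappa s_a/n$. So the number of its vectors of norm at most $\kappa s_a$ is at most
\[
\frac{\bigl(2\kappa s_a(1+1/n)\bigr)^n}{n!\,s_b^n}\le\ee\,\frac{(2\kappa)^n}{n!}\,p^{r(a-b)} .
\]
Let such a vector have coordinates $(u,w)\in\Zp^k\times\Zp^r$ in the basis of $L'$. Then $w\equiv uM\pmod{p^b}$. If the vector is not in $pL'$, some coordinate of $u$ is therefore a unit, say $u_1$. The vector lies in $\Gamma_a$ only if $w\equiv uM\pmod{p^a}$. By varying the first row of $M$ we see that this has conditional probability at most $p^{-r(a-b)}$ in case (i), and at most $p^{-(r-1)(a-b)}\le Pp^{-r(a-b)}$ in case (ii). This proves (\ref{mean}).

In case (ii) every level is round. For $s_b^{-1}\Gamma_b$ is an integral unimodular lattice, and Banaszczyk's theorem \cite{Ba} says that the Euclidean covering radius of an $n$-dimensional lattice, multiplied by the length of a shortest nonzero vector of its dual, is at most $n/2$. Passing to the norm $\|\cdot\|$ costs a factor of at most $\sqrt n$.

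In case (i), level 1 is round for large $n$, because $\Gamma_1\supseteq p\ZZ^n$. A level $b\ge b_0$ is round provided $N_a=0$ for $H<a\le b$. For then (\ref{clean}) gives $\min\Gamma_b\ge s_b$. By Minkowski's second theorem the product of the successive minima is at most $n!\,s_b^n$. So the largest of them is at most $n!\,s_b$, and the covering radius is at most $n/2$ times this.

{\em The induction.} Put
\[
Y_b=\sum_{b<a\le b+H}\mathbb E\,[N_a\mid M\bmod p^b].
\]
Call a choice of $M\bmod p^b$ {\em admissible} if $N_a=0$ for $H<a\le b$, and $Y_b<1/2$. Since the $N_a$ are nonnegative integers, this is equivalent to
\[
Z_b:=\sum_{H<a\le b}N_a+2Y_b<1 .
\]
Applying (\ref{mean}) at level 1 gives $\mathbb E\,Z_{b_0}\le(b_0+H)\eta<1$. So there is an admissible choice at level $b_0$.

Suppose we have an admissible choice at a level $b\ge b_0$. That level is round, so (\ref{mean}) applies to $b+H<a\le b+2H$, and
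\[
\mathbb E\,[Z_{b+H}\mid M\bmod p^b]\le Y_b+2H\eta<\tfrac12+\tfrac25<1 .
\]
Hence the choice extends to an admissible one at level $b+H$. The $p$-adic limit of these choices is the required matrix $M$.
\end{proof}

Since $v\cdot v\ge\|v\|^2/n$, each code in (ii) gives at every level $a\ge a_0$ a unimodular lattice $p^{-a/2}\La_a$ whose minimal squared Euclidean length is at least $(1-o(1))\,n/(4\ee^2)$. By contrast, the proof of Theorem~\ref{sd} shows that the lattices of a self-dual extended cyclic code return to minimal squared length 1 or 2 infinitely often.

\end{document}
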